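\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\prk}{perrank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\chara}{char}

\title[Permanental Rank in Positive Characteristic]{Permanental Rank and Choosability of Invertible Matrices in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an invertible $n\times n$ matrix over a field of characteristic $p>2$. Kahn conjectured that $(A\mid A)$ has a nonzero permanent of order $n$. We show that it has one of order at least $(1-\frac4{p+1})n$, so the conjecture holds asymptotically in $p$, uniformly in $n$. We also prove DeVos's list version of the Alon--Jaeger--Tarsi Conjecture in every dimension, with one extra element in each list, when there are up to about $\sqrt p$ forbidden values. Finally, we show that Kirkup's conjecture on minimal primes fails in small characteristic.
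\end{abstract}

\maketitle

\section{Introduction}
\subsection{Definitions}

The \emph{permanental rank} of a matrix, written $\prk$, is the largest order of a square submatrix with nonzero permanent. We write $I_d(m,n)$ for the ideal of $d\times d$ permanents of a generic $m\times n$ matrix.

Throughout, $k$ is a field of characteristic $p>2$ and $A=(a_{i,j})$ is an invertible $n\times n$ matrix over $k$. Let $A^{[a,b]}$ be the $an\times bn$ block matrix all of whose blocks are $A$. Thus $A^{[1,2]}=(A\mid A)$.

A matrix $A$ over $\F_p$ is \emph{$(r,s)$-choosable} if, for all subsets $X_j,Y_i\subseteq\F_p$ with $|X_j|\ge r$ and $|Y_i|\ge s$, there is an $x\in\prod X_j$ with $Ax\in\prod Y_i$.

\subsection{Background}

For prime fields, the Alon--Jaeger--Tarsi Conjecture \cite{AT} asserts that invertible matrices are $(p-1,p-1)$-choosable for the particular lists $X_j=Y_i=\F_p^*$, provided $p\ge5$. Nagy and Pach \cite{NP} proved this for $p>61$, $p\ne79$. Two much stronger statements have been proposed.

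Kahn's conjecture (see \cite{Yu,Ki}) says that $\prk(A\mid A)=n$ over every field. The best bound we know of that holds for all $n$ in a fixed characteristic $p\ge5$ is Yu's $3n/4$ \cite{Yu}. DeVos's conjecture \cite{D,OPG} says that invertible matrices over $\F_p$ are $(a+2,p-a)$-choosable for every $a$. It would follow from $\prk A^{[a,a+1]}=an$. Kirkup \cite{Ki} proposed to reach Kahn's conjecture through a description of the minimal primes over $I_d(d,2d-1)$.

In characteristic $0$, Wu and Yang \cite{WY} recently proved that $\prk A^{[a,a+1]}=an$, and they report an independent proof by Davis. Their method uses twisted de Rham cohomology and inverts integers that grow with $n$, so it does not apply when $p$ is fixed and $n$ is large. In that range Keevash \cite{Ke} has proved the Additive Basis Conjecture. His permanent theorem concerns matrices with each row repeated $p-1$ times, and it uses $2(p-1)$ invertible blocks where $p$ are conjectured to suffice.

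\subsection{Overview}

We prove two theorems that hold for every $n$ and have the conjectured leading term.

\begin{thm}\label{kahn}
We have
$$\prk(A\mid A)\ \ge\ \min\left\{n,\ n+1-\left\lfloor\frac{4(n-1)}{p+1}\right\rfloor\right\}\ \ge\ \Bigl(1-\frac4{p+1}\Bigr)n.$$
\end{thm}

Equivalently, if $M$ is the generic $n\times n$ matrix, then every prime containing the permanents of $(M\mid M)$ of this order contains $\det M$.

\begin{thm}\label{block}
Let $a,b\ge1$. If there is an integer $q\ge2$ with $a+1\le p/q\le b$, then $\prk A^{[a,b]}=an$.
\end{thm}

\begin{corollary}\label{choose}
Let $p\ge5$. Every invertible matrix over $\F_p$ is $(r,s)$-choosable if, for some integer $q\ge2$,
$$r\ge 1+\frac pq\qquad\text{and}\qquad s\ge 1+p-\frac pq.$$
In particular it is $(a+3,p-a)$-choosable if $a(a+1)\le p$, and also if $a+1=\lfloor p/q\rfloor$. For every $a$ with $a+1\le p/2$ it is $(a+3+\lfloor 2a(a+1)/p\rfloor,\,p-a)$-choosable.
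\end{corollary}

The two displayed thresholds add up to $p+2$, which is the value DeVos predicts. Rounding them up to integers costs one element. We do not prove either conjecture in its exact form.

As in \cite{WY}, we look for a differential form that lies in a given cohomology class and vanishes to high order along the flats of an arrangement. Section \ref{prodsec} explains why this suffices. Sections \ref{formsec} and \ref{vansec} construct finite complexes that measure the obstructions. They imitate logarithmic de Rham complexes on the wonderful models of \cite{DP}, but only linear algebra is used.

An obstruction can occur at any flat whose weight is divisible by $p$. This is the analogue of resonance in \cite{ESV}, and for large $n$ it cannot be avoided. The main step, in Section \ref{ressec}, shows that the cohomology at such flats lies in degrees too low to matter. We deduce the theorems in Sections \ref{kahnsec} and \ref{AJTsec}. Section \ref{primesec} gives the counterexample to Kirkup's conjecture.

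\section{Permanents and Products of Linear Forms}\label{prodsec}

An \emph{arrangement} in a vector space $F$ is a finite list of nonzero vectors spanning $F$. Its \emph{flats} are the subspaces spanned by sublists. A flat is \emph{inner} if it is neither $0$ nor $F$. For a flat $G$, the vectors lying in $G$ form an arrangement in $G$. The images of the other vectors form an arrangement in $F/G$, whose flats are the $G'/G$ for flats $G'\supseteq G$.

We write $(G)$ for the ideal of $\Sym F$ generated by $G$. A power of an ideal with exponent at most $0$ is the unit ideal. The next lemma is known (see \cite{BTX}), and we include the short proof.

\begin{lemma}\label{products}
Let $\Sigma$ be a finite list of nonzero linear forms and let $s\ge0$. Suppose that $H\in(G)^{|\Sigma\cap G|-s}$ for every subspace $G$ spanned by members of $\Sigma$. Then $H$ lies in the ideal generated by the products that omit at most $s$ members of $\Sigma$.
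\end{lemma}
\begin{proof}
Note that these products satisfy the hypothesis. We induct on $|\Sigma|$, the empty list being trivial. Take $x\in\Sigma$ and let $h$ be the number of members proportional to $x$.

If $h>s$, then $x$ divides $H$. If $h\le s$, then $H$ modulo $x$ satisfies the hypothesis for the list of nonzero images, with $s-h$ in place of $s$. By induction we can subtract an element of the required ideal to make $H$ divisible by $x$. In both cases $H/x$ satisfies the hypothesis for $s$ and the list with one copy of $x$ removed, and induction finishes the proof.
\end{proof}

Let $V$ be the space of linear forms in $y_1,\dots,y_n$, and put
$$c_j=\sum_i a_{i,j}y_i,\qquad \ell_i=\sum_j a_{i,j}x_j.$$
For exponent vectors with $|\alpha|=|\mu|$, let $A_{\alpha,\mu}$ be the square matrix with $\alpha_i$ copies of row $i$ and $\mu_j$ copies of column $j$. Expanding the products gives
\begin{equation}\label{coeff}
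\per A_{\alpha,\mu}=\alpha!\,[y^\alpha]\,c^\mu=\mu!\,[x^\mu]\,\ell^\alpha,
\end{equation}
where brackets denote coefficients and $\alpha!=\prod\alpha_i!$.

We use the arrangement $y_1,\dots,y_n,c_1,\dots,c_n$ in $V$. For a flat $G$, let $y(G)$ be the number of $y_i$ in $G$ and $c(G)$ the number of $c_j$ in $G$. Since $A$ is invertible, both are at most $\dim G$. Fix integers $a,b$ with $1\le a\le p-2$ and $b\ge a+1$, and set
$$m(G)=b\,c(G)+(p-a-1)\,y(G).$$

\begin{lemma}\label{reduce}
Let $0\le\delta\le n$ and $s=(b-a)n+\delta$. Suppose that $H$ is homogeneous of degree $(p-1)n$, that $(y_1\cdots y_n)^{p-1}$ has nonzero coefficient in $H$, and that $H\in(G)^{m(G)-s}$ for all inner flats $G$. Then $\prk A^{[a,b]}\ge an-\delta$.
\end{lemma}
\begin{proof}
Let $\Sigma$ consist of $b$ copies of each $c_j$ and $p-a-1$ copies of each $y_i$. Then $|\Sigma|-s=(p-1)n-\delta$, so the hypothesis of Lemma \ref{products} holds for $G=V$ as well. Hence some product $c^\mu y^\rho$ of degree $(p-1)n-\delta$, with $\mu_j\le b$ and $\rho_i\le p-a-1$, lies outside $(y_1^p,\dots,y_n^p)$.

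Choose a monomial $y^\alpha$ occurring in $c^\mu$ such that all the numbers $\sigma_i=p-1-\rho_i-\alpha_i$ are nonnegative. Then $\sum\sigma_i=\delta$ and $\alpha_i\ge a-\sigma_i$, so $\sum\min(\alpha_i,a)\ge an-\delta$. Since $\alpha_i<p$, equation \eqref{coeff} gives $\per A_{\alpha,\mu}\ne0$. Laplace expansion along $\min(\alpha_i,a)$ copies of each row $i$ now produces a nonzero permanent of $A^{[a,b]}$ of the required order.
\end{proof}

\section{Forms Vanishing Along Flats}\label{formsec}

In this section and the next, $F\ne0$ carries an arbitrary arrangement. Let $\Omega(F)=\Sym F\otimes\bigwedge F$ be the polynomial de Rham complex. Give $x$ and $dx$ \emph{weight} $1$ for each $x\in F$, and let $\Omega(F)_w$ be the subcomplex of weight $w$.

For a subspace $G$, let $J_G$ be the ideal generated by $G$ and $dG$. Each power $J_G^u$ is a subcomplex. In a basis of $F$ extending a basis of $G$, it is spanned by the monomials with at least $u$ factors from $G\cup dG$. Any chain of subspaces has a basis adapted to all its members, and in that basis all the corresponding ideals are spanned by monomials.

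Let $\nu$ be an integer-valued function on the inner flats. To a chain $G_1\subsetneq\dots\subsetneq G_l$ of inner flats, with $l\ge0$, attach the \emph{term}
$$\Bigl(\Omega(F)\Big/\bigl(J_{G_1}^{\nu(G_1)}+\dots+J_{G_l}^{\nu(G_l)}\bigr)\Bigr)_w .$$
The direct sum of all terms is a double complex $B(F,w,\nu)$, in which the $i$-forms of a chain of length $l$ have total degree $l+i$. One differential is $d$. The other is the simplicial coboundary, the alternating sum of the projections obtained by inserting a flat into a chain.

A term vanishes if some $\nu(G_h)\le0$, so the complex depends only on $\nu_+=\max(\nu,0)$. Let $B_i(F,w,\nu)$ be the complex of $i$-forms under the coboundary, graded by $l$. Its $H^0$ consists of the $i$-forms of weight $w$ that lie in $J_G^{\nu(G)}$ for every inner flat $G$.

For a complex $K$, let $\tp K$ be the largest degree in which it has nonzero cohomology, and let $\tp K=-\infty$ if $K$ is acyclic. For $B(F,w,\nu)$ this refers to the total complex. The function $\tp$ is additive on tensor products, and its value on an extension is at most the larger of its values on the two pieces.

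\begin{lemma}\label{euler}
If $p\nmid w$, then $B(F,w,\nu)$ is acyclic.
\end{lemma}
\begin{proof}
Contraction $\iota$ with the Euler vector field replaces a factor $dx$ by $x$, so it preserves every $J_G^u$. On each term $d\iota+\iota d=w$.
\end{proof}

\begin{lemma}\label{wall}
Suppose that $\nu'$ is obtained from $\nu$ by lowering the value at one inner flat $G$ from $u+1$ to $u\ge0$. The projection $B(F,w,\nu)\to B(F,w,\nu')$ is surjective, and its kernel is
$$B(G,u,\nu)\otimes B(F/G,w-u,\nu-u)$$
with all degrees raised by one. Here $\nu-u$ takes the value $\nu(G')-u$ at $G'/G$.
\end{lemma}
\begin{proof}
Only the terms of chains through $G$ change. In an adapted basis, the kernel on such a term is spanned by the surviving monomials with exactly $u$ factors from $G\cup dG$. It is therefore a quotient of
$$\bigl(J_G^u/J_G^{u+1}\bigr)_w=\Omega(G)_u\otimes\Omega(F/G)_{w-u},$$
and this identification of complexes is canonical. A member $G'\subsetneq G$ of the chain divides the first factor by $J_{G'}^{\nu(G')}$. A member $G'\supsetneq G$ divides the second by $J_{G'/G}^{\nu(G')-u}$. A chain through $G$ is the same as a pair of chains in $G$ and $F/G$, and its length is one more than the sum of their lengths. With the usual signs, this gives the stated kernel.
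\end{proof}

The next lemma is a form of deletion and contraction.

\begin{lemma}\label{delete}
Suppose that $\dim F\ge2$. Let $x$ be a vector of the arrangement and $L=kx$. Put $\chi(G)=1$ if $x\in G$, and $\chi(G)=0$ otherwise. Assume that $\nu$ is extended to $F$ with $\nu(F)\le w$, and that
$$\nu(G+L)>\nu(G)\quad\text{for all inner flats $G$ with $x\notin G$ and $\nu(G)>0$.}$$
Then $B_i(F,w,\nu)$ has a filtration with quotients $B_i(F,w-1,\nu-\chi)$, $C_1$ and $C_0$. The complex $C_\epsilon$ is acyclic if $\nu(L)>\epsilon$. Otherwise it has the same cohomology as $B_{i-\epsilon}(F/L,w-\epsilon,\nu-\epsilon)$.
\end{lemma}
\begin{proof}
Write $\bar F=F/L$ and $\bar G=(G+L)/L$. On $i$-forms of weight $w$, the filtration $x\Omega\subset x\Omega+dx\wedge\Omega\subset\Omega$ has quotients
$$\Omega^i(F)_{w-1},\qquad \Omega^{i-1}(\bar F)_{w-1},\qquad \Omega^i(\bar F)_w.$$
Every chain has an adapted basis containing $x$, so we can compute the induced filtration of its term by monomials. The first quotient is $B_i(F,w-1,\nu-\chi)$. In $C_\epsilon$, the term of a chain is $\Omega^{i-\epsilon}(\bar F)_{w-\epsilon}$ modulo the ideals $J_{\bar G}^{\nu(G)-\epsilon\chi(G)}$, where $G$ runs over the chain.

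Call the members of a chain not containing $x$ its \emph{lower part}, and the rest its \emph{upper part}. Filter $C_\epsilon$ by the length of the lower part. The associated graded complex is a direct sum of complexes, one for each lower part.

Suppose that the lower part is nonempty, with largest member $G$. If $\nu(G)\le0$, all terms vanish. They also vanish if $\nu(G)>0$ and $G+L=F$, because then $\bar G=\bar F$ and $w-\epsilon\ge\nu(G)$. In the remaining case the upper parts are the chains of inner flats containing $G+L$. Since $\nu(G+L)-\epsilon\ge\nu(G)$, inserting $G+L$ does not change a term. The summand is thus the cone of an isomorphism, and is acyclic.

It remains to consider the empty lower part, that is, chains of flats containing $L$. If $\nu(L)>\epsilon$, then $L$ contributes the zero ideal, and we again have the cone of an isomorphism. Otherwise $L$ contributes the unit ideal. Only the chains avoiding $L$ then survive, and they form $B_{i-\epsilon}(\bar F,w-\epsilon,\nu-\epsilon)$.
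\end{proof}

\section{Two Vanishing Results}\label{vansec}

Take a finite list of vectors of the arrangement, with repetitions allowed, and let $\kappa(G)$ be the number of its members in $G$. We call $\kappa$ a \emph{counting function}. For a flat $G$, the function $\kappa-\kappa(G)$ is a counting function on $F/G$.

\begin{proposition}\label{exact}
Let $\kappa_0,\kappa$ be counting functions, let $t\ge0$, and put $\nu=\kappa_0+(\kappa-t)_+$. If $w\ge\nu(F)$, then $H^l(B_i(F,w,\nu))=0$ for all $l>0$. Hence $B(F,w,\nu)$ is quasi-isomorphic to the subcomplex of $\Omega(F)_w$ of forms lying in $J_G^{\nu(G)}$ for every inner flat $G$.
\end{proposition}
\begin{proof}
We induct on $\kappa_0(F)+\kappa(F)$. If $\dim F=1$ or $\nu(F)=0$, only the empty chain contributes. Otherwise take $x$ from the list of $\kappa_0$ if that list is nonempty, and from the list of $\kappa$ if not. In either case Lemma \ref{delete} applies. The function $(\nu-\chi)_+$ is the one obtained by removing a copy of $x$ from its list, so induction handles the first quotient.

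For $C_\epsilon$ we may assume $\nu(L)\le\epsilon$. Let $\bar\kappa_0,\bar\kappa$ be the induced counting functions on $F/L$. If $\kappa_0\ne0$, then $\epsilon=\kappa_0(L)=1$ and $\kappa(L)\le t$, and on $F/L$ we have
$$\nu-\epsilon=\bar\kappa_0+\bigl(\bar\kappa-(t-\kappa(L))\bigr)_+.$$
If $\kappa_0=0$, then $\kappa(L)\le t+\epsilon$, and on $F/L$ we have
$$(\nu-\epsilon)_+=\bigl(\bar\kappa-(t+\epsilon-\kappa(L))\bigr)_+.$$
In both cases the lists have become shorter and $w-\epsilon\ge\nu(F)-\epsilon\ge0$, so induction applies.
\end{proof}

\begin{proposition}\label{middle}
If $\kappa$ is a counting function and $w\ge\kappa(F)+1$, then $\tp B(F,w,\kappa+1)\le\dim F$.
\end{proposition}
\begin{proof}
It suffices to show that $H^l(B_i)=0$ when $l+i>\dim F$. This is clear if $\dim F=1$. Otherwise apply Lemma \ref{delete} to a vector $x$ in the list of $\kappa$. Since $\kappa(L)+1\ge2$, both $C_0$ and $C_1$ are acyclic. We may therefore remove $x$ and lower $w$ by one, and by repetition we may assume $\kappa=0$.

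Now the term of a nonempty chain with largest member $G_l$ is $\Omega(F/G_l)_w$. Its $i$-forms vanish unless $i\le\dim F-\dim G_l\le\dim F-l$. For the empty chain they vanish unless $i\le\dim F$.
\end{proof}

\section{Resonant Flats}\label{ressec}

We return to the arrangement in $V$ and the integers $a,b$ of Section \ref{prodsec}. Define
$$\kappa=b\,c+(p-a-2)\,y,\qquad \nu_t=y+(\kappa-t)_+\quad(t\ge0).$$
Thus $\nu_t=\max(m-t,y)$. As $t$ grows the conditions weaken, until $\nu_t=y$. For an inner flat $G$ and $0\le t\le\kappa(G)$, put
$$N(G,t)=B(G,\nu_t(G),\nu_t).$$
Call the pair $(G,t)$ \emph{resonant} if $p$ divides $\nu_t(G)$. By Lemma \ref{euler}, $N(G,t)$ is acyclic for all other pairs. For a resonant pair define the integer $j=j(G,t)$ by $\nu_t(G)=p(y(G)+j)$. Then
\begin{equation}\label{jdef}
pj=b\,c(G)-(a+1)\,y(G)-t.
\end{equation}
We also write $\lambda(G)=c(G)-y(G)$.

\begin{lemma}\label{step}
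Let $F$ be a nonzero flat of $V$ and let $w\ge\nu_t(F)$. The kernel of the surjection $B(F,w,\nu_t)\to B(F,w,\nu_{t+1})$ has a filtration with quotients $K_G$, indexed by the inner flats $G$ of $F$ with $\kappa(G)>t$, such that
$$\tp K_G\le\tp N(G,t+1)+\dim F-\dim G+1.$$
\end{lemma}
\begin{proof}
The functions $\nu_t$ and $\nu_{t+1}$ differ by one at these flats and agree elsewhere. Lower the values one at a time, in order of increasing dimension, and apply Lemma \ref{wall}. When we reach $G$, we have $u=\nu_{t+1}(G)=m(G)-t-1$. The flats inside $G$ have already been lowered, so the first tensor factor is $N(G,t+1)$.

The flats $G'\supsetneq G$ have not been lowered, and they satisfy $\kappa(G')>t$. Hence
$$\nu_t(G')-u=m(G')-m(G)+1,$$
which is a counting function on $F/G$ plus one. Likewise $w-u\ge m(F)-m(G)+1$. By Proposition \ref{middle}, the second factor has $\tp$ at most $\dim F-\dim G$.
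\end{proof}

\begin{lemma}\label{base}
Let $F$ be a nonzero flat of $V$, and let $w=p(y(F)+j)\ge y(F)$ with $j$ an integer. If $j<0$, then $B(F,w,y)$ is acyclic. If $j\ge0$, then
$$\tp B(F,w,y)\le\dim F-(\lambda(F)-j).$$
\end{lemma}
\begin{proof}
Extend the $y_i$ in $F$ to a basis of $F$. Grade $\Omega(F)$ by multidegree, giving each basis vector and its differential the same degree. By Proposition \ref{exact}, $B(F,w,y)$ is quasi-isomorphic to the sum of the pieces of weight $w$ that have positive degree in every $y_i\in F$.

Contraction with the fields $x\,\partial/\partial x$ shows that a piece is acyclic unless all its degrees are divisible by $p$. In such a piece at most $w/p=y(F)+j$ basis vectors occur, and every $y_i\in F$ is among them. So there is no such piece if $j<0$. If $j\ge0$, its forms have degree at most $y(F)+j$. Finally $y(F)+j\le\dim F-(\lambda(F)-j)$, because $c(F)\le\dim F$.
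\end{proof}

We can now reduce both theorems to inequalities between numbers.

\begin{proposition}\label{criterion}
Let $0\le\delta\le n$ and $t_0=(b-a-1)n+\delta+1$. Suppose that $\Phi$ is a real function on the resonant pairs $(G,t)$ with $t>t_0$, such that
\begin{enumerate}
\item[(a)] $\Phi(G,t)>0$;
\item[(b)] $\Phi(G,t)\le\lambda(G)-j(G,t)$ whenever $j(G,t)\ge0$;
\item[(c)] $\Phi(G',t')\ge\Phi(G,t)+1$ whenever $G'\subsetneq G$ and $t'>t$.
\end{enumerate}
Then $\prk A^{[a,b]}\ge an-\delta$.
\end{proposition}
\begin{proof}
We first show, by induction on $\dim G$, that for these pairs
\begin{equation}\label{gap}
\tp N(G,t)\le\dim G-\Phi(G,t).
\end{equation}
Put $w=\nu_t(G)$ and consider the surjections
$$N(G,t)=B(G,w,\nu_t)\to B(G,w,\nu_{t+1})\to\dots\to B(G,w,y).$$
The last complex satisfies the bound, by Lemma \ref{base} and (b). By Lemma \ref{step}, the kernels are filtered by complexes attached to pairs $(G',t')$ with $G'\subsetneq G$ and $t'>t$. Such a complex is acyclic if the pair is not resonant. Otherwise, by induction and (c), its $\tp$ is at most
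$$\dim G-\Phi(G',t')+1\le\dim G-\Phi(G,t).$$
This proves \eqref{gap}.

Now take $F=V$ and $w=pn$. We have $m(V)-t_0=pn-\delta-1$, so $\nu_{t_0}(V)\le w$. By Lemma \ref{step}, \eqref{gap} and (a), the kernel of
$$B(V,pn,\nu_{t_0})\to B(V,pn,y)$$
has $\tp<n+1$. This map is therefore surjective on $H^n$. By Proposition \ref{exact}, the map on cohomology is induced by an inclusion of subcomplexes of $\Omega(V)_{pn}$.

Write $dy=dy_1\wedge\dots\wedge dy_n$. The larger subcomplex contains the closed form $(y_1\cdots y_n)^{p-1}dy$. Hence this form differs by an exact form from some $H\,dy$ that lies in $J_G^{\nu_{t_0}(G)}$ for every inner flat $G$. The monomial $(y_1\cdots y_n)^{p-1}$ does not occur in any partial derivative, so its coefficient in $H$ is $1$. Moreover $H\in(G)^{\nu_{t_0}(G)-\dim G}$, and
$$\nu_{t_0}(G)-\dim G\ge m(G)-t_0-(n-1)=m(G)-(b-a)n-\delta.$$
Lemma \ref{reduce} completes the proof.
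\end{proof}

To check (c) we use the following notation. Given resonant pairs $(G,t)$ and $(G',t')$ with $G'\subsetneq G$ and $t'>t$, put
$$\Delta_y=y(G)-y(G'),\qquad \Delta_c=c(G)-c(G'),\qquad h=j(G',t')-j(G,t).$$
Then $\Delta_y,\Delta_c\ge0$, and $\Delta:=\Delta_y-\Delta_c$ equals $\lambda(G')-\lambda(G)$. Subtracting the two instances of \eqref{jdef} gives the strict inequality
\begin{equation}\label{strict}
ph<(a+1)\Delta_y-b\,\Delta_c.
\end{equation}

\section{The Permanental Rank of $(A\mid A)$}\label{kahnsec}

\begin{proof}[Proof of Theorem \ref{kahn}]
Take $a=1$, $b=2$ and
$$\delta=\max\Bigl\{0,\Bigl\lfloor\frac{4(n-1)}{p+1}\Bigr\rfloor-1\Bigr\},$$
so that $\delta\le n$ and $t_0=\delta+1$. Let $q=(p+1)/2$ and
$$\Phi(G,t)=\lambda(G)-q\,j(G,t)-\frac{y(G)}q.$$
Condition (b) of Proposition \ref{criterion} is clear.

For (c) we must show that $\Delta-qh+\Delta_y/q\ge1$. Inequality \eqref{strict} says that $2\Delta\ge ph+1$. If $h\le0$, then $2\Delta\ge2qh+1$, so the integer $\Delta-qh$ is at least $1$. If $h\ge1$, then $\Delta_y\ge\Delta\ge(ph+1)/2$, and so
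$$\Delta-qh+\frac{\Delta_y}q\ \ge\ \frac{1-h}2+\frac{ph+1}{p+1}\ =\ 1+(h-1)\Bigl(\frac p{p+1}-\frac12\Bigr)\ \ge\ 1.$$

For (a), equation \eqref{jdef} reads $2\lambda(G)=pj+t$, which gives
$$\Phi(G,t)=\frac{t-j}2-\frac{y(G)}q.$$
If $j\le0$, this is at least $t/2-y(G)/q$. If $j>0$, then $\lambda(G)\ge qj/2$, so it is at least $t/2-(\lambda(G)+y(G))/q=t/2-c(G)/q$. Since $G$ is inner, both $y(G)$ and $c(G)$ are at most $n-1$. Since $t\ge\delta+2>2(n-1)/q$, we get $\Phi(G,t)>0$.

Proposition \ref{criterion} now gives $\prk(A\mid A)\ge n-\delta$.
\end{proof}

\section{The Alon--Jaeger--Tarsi Conjecture with Lists}\label{AJTsec}

\begin{proof}[Proof of Theorem \ref{block}]
The hypotheses imply $a\le p-2$ and $b\ge a+1$. Take $\delta=0$ and
$$\Phi(G,t)=\lambda(G)-q\,j(G,t).$$
Condition (b) is clear. Multiply \eqref{strict} by $q$ and use $q(a+1)\le p\le qb$. This gives
$$pqh<p\Delta_y-p\Delta_c=p\Delta.$$
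So the integer $\Delta-qh$ is positive, which is (c).

Equation \eqref{jdef} also holds for $G=V$ and $t=(b-a-1)n$, with $j=0$, and we have $\lambda(V)=0$. Comparing any resonant pair having $t>t_0$ with this one, the same calculation gives $\Phi\ge1$. This is (a), and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{choose}]
Put $a=\lfloor p/q\rfloor-1$ and $b=\lceil p/q\rceil$, so that $|X_j|\ge b+1$ and $|Y_i|\ge p-a$. There is nothing to prove if $a\le0$. Otherwise Theorem \ref{block} and \eqref{coeff} show that $(\ell_1\cdots\ell_n)^a$ contains a monomial $x^\mu$ with all $\mu_j\le b$.

Choose sets $Z_i\supseteq\F_p\setminus Y_i$ of size $a$. Then $x^\mu$ is a monomial of top degree in $\prod_i\prod_{z\in Z_i}(\ell_i-z)$. By the Combinatorial Nullstellensatz \cite{A}, this polynomial is nonzero at some $x\in\prod X_j$. For this $x$ we have $Ax\in\prod Y_i$.

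For the remaining assertions, let $a$ be given with $a+1\le p/2$, and write $p=(a+1)q+\rho$ with $0\le\rho\le a$. Then $q\ge2$, and the first assertion applies to $s=p-a$ and $r=a+2+\lceil\rho/q\rceil$. If $a(a+1)\le p$ (which implies $a+1\le p/2$), then $q\ge a\ge\rho$, so $r\le a+3$. In general $q\ge p/(2a+2)$, so $r\le a+3+\lfloor2a(a+1)/p\rfloor$. Finally, if $a+1=\lfloor p/q\rfloor$ for some $q\ge2$, the first assertion applies directly with $r=a+3$.
\end{proof}

Passing to $A^{-1}$ interchanges $r$ and $s$, so the same results hold at the other end of the range. The original problem of \cite{AT} concerns one forbidden value in each coordinate, and it is covered by the case $a=1$.

\section{Minimal Primes over $I_d(d,2d-1)$ in Small Characteristic}\label{primesec}

Conjecture 3 of \cite{Ki} predicts that a minimal prime over $I_d(d,2d-1)$ contains either a column, or the maximal permanents of some $d-1$ rows, or, when $0<\chara k\le d$, the $d\times d$ minors. This would imply Kahn's conjecture over every field. The following example shows that the prediction for small characteristic is false, so that route is not available.

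\begin{proposition}
Let $d=2p$. There is a minimal prime over $I_d(d,2d-1)$ that contains none of these three kinds of ideals.
\end{proposition}
\begin{proof}
Use the $2d-1$ variables $u_1,v_1,\dots,u_p,v_p,z_1,\dots,z_{2p-1}$, and work modulo their squares. The coefficients of a product of linear forms are then the maximal permanents of its coefficient matrix. Put $z=\sum z_j$, so that $z^p=0$ and $z^{p-1}\ne0$. Let $M$ be the coefficient matrix of the $d$ forms
$$g_i=u_i+v_i,\qquad h_i=u_i-v_i+z\qquad(1\le i\le p).$$
It has rank $d$ and no zero column.

Since $g_ih_i=g_iz$, the product of all $d$ forms is $z^p\prod g_i=0$. If we omit $h_i$, the product is $z^{p-1}\prod_lg_l\ne0$. If we omit $g_i$, it is $z^{p-1}(u_i-v_i)\prod_{l\ne i}g_l\ne0$. Thus the maximal ideal of the point $M$ contains $I_d(d,2d-1)$ but none of the three kinds of ideals. Any minimal prime contained in it has the required property.
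\end{proof}

\section{Conclusion}

For fixed $p\ge5$ and large $n$, the exact conjectures of Kahn and DeVos are not settled here. The proof of Theorem \ref{block} shows where the remaining loss comes from. It would give $b=a+1$ if $a+1$ divided $p$, and for Kahn's conjecture it would need an integer $q$ with $2q=p$. Theorem \ref{kahn} uses the nearby value $q=(p+1)/2$, and its error term measures the discrepancy.

Any further reduction of that error to $o(n)$, for a fixed $p$, would prove Kahn's conjecture in characteristic $p$. Indeed, permanental rank is additive on block diagonal matrices, so one counterexample would produce counterexamples whose deficit is linear in $n$.

\end{document}
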